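\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}

\title{The Cayley graphs of connectivity 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Cayley graphs of connectivity 2 of every degree, planar or not, in terms of their 3-connected pieces, obtaining a presentation for each graph and an embedding for each planar one. We determine which of them have a consistent embedding. We also show that a planar one of degree $d$ needs at most $2d-4$ relators besides the squares of generators, which is best possible.
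\end{abstract}

\section{Introduction}

Georgakopoulos \cite{cay2con} showed that the planar cubic Cayley graphs of connectivity 2 fall into nine families, as a step towards describing all planar cubic Cayley graphs \cite{cayley3}. Miraftab and Stavropoulos \cite{MS} dispensed with planarity, still in the cubic case. In this paper we remove both restrictions.

In higher degrees the known results are less precise. Droms, Servatius and Servatius \cite{DSS98} used Tutte's decomposition to split planar groups of connectivity 2 over subgroups of order at most 2, and Dunwoody \cite{Dun} described the groups that have planar Cayley graphs. Georgakopoulos and Hamann \cite{GH1,GH2} found a class of presentations capturing all planar Cayley graphs. A graph has many such presentations, and they need not display its connectivity. We too rely on Tutte's decomposition. The tree $Y$ below is a relative of the spin structures of \cite{GH2}, and the decomposition has been applied to regular covers of finite graphs in \cite{FKKN}.

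The classification uses the following data; covers, bonds and patterns are defined in Section~\ref{sDef}. A \emph{scheme} $\fS$ of degree $d$ consists of:
\begin{itemize}
\item A finite tree $Y$ with $d$ leaves and at least two other vertices, called \emph{corners}. A \emph{dart} is an edge of $Y$ directed away from a corner. A dart $e$ is \emph{real} if it leads to a leaf. Otherwise it is \emph{virtual}, and $\bar e$ is the opposite dart.
\item An involution $\iota$ of the set of darts that maps real darts to real darts and satisfies $\iota\bar e=\overline{\iota e}$ for virtual $e$. Joining each dart $e$ to $\iota e$ turns the corners and darts into a finite graph $Q$, possibly with semi-edges.
\item For each component $K$ of $Q$, a regular cover $H_K$ of $K$, called a \emph{piece}, which is a bond, a polygon, or a simple 3-connected graph.
\end{itemize}
These data must satisfy two conditions.
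\begin{enumerate}[(S1)]
\item No edge of $Y$ joins two bond corners or two polygon corners, and no bond corner has two real darts.
\item Start with the set of real darts. Whenever the ends of an edge labelled $e$ are joined, in its piece, by a path whose labels are already in the set, add $e,\iota e,\bar e,\iota\bar e$. Then every dart is eventually in the set.
\end{enumerate}
For each $K$ let $R_K$ be any set of closed walks of $K$ presenting $H_K$, and put
\begin{equation}\label{pres}
\Gamma(\fS)=\left< E(Y) \mid e\,\iota(e)\ \ (e \text{ a dart}),\ \ R_K\ \ (K \text{ a component of } Q)\right>,
\end{equation}
where a dart stands for its underlying edge. Let $G(\fS)$ be the Cayley graph of $\Gamma(\fS)$ with respect to the real darts. We prove the following.

\begin{theorem}\label{Tmain}
Let $d\ge3$.
\begin{enumerate}[(i)]
\item Every Cayley graph of degree $d$ and connectivity 2 is isomorphic to $G(\fS)$ for precisely one scheme $\fS$ of degree $d$, up to isomorphism.
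\item Conversely, for every scheme $\fS$ of degree $d$, the graph $G(\fS)$ has degree $d$ and connectivity 2.
\item $G(\fS)$ is planar if and only if each of its 3-connected pieces is presented by a pattern.
\end{enumerate}
\end{theorem}

Table~\ref{tab} lists the relators that occur in the planar case. The 3-connected pieces are an input to the classification; Section~\ref{sFin} explains why they have to be, and what this leaves open.

\begin{table}[ht]
\centering
\begin{tabular}{|p{.15\linewidth}|p{.34\linewidth}|p{.39\linewidth}|}
\hline
Piece & Component $K$ & Relators $R_K$\\ \hline
bond & one corner with at least 3 darts, or two corners joined by at least 3 edges & $e\,\iota(f)$, for darts $e,f$ at the same corner\\ \hline
polygon & a cycle, or a path with a semi-edge at each end & $W^n$ with $n|W|\ge3$, where $W$ runs once around $K$ (there and back if $K$ is a path)\\ \hline
3-connected, planar & all corners have degree at least 3 & $W_1^{n_1},\dots,W_k^{n_k}$, where the $W_i$ are the strands of a pattern\\ \hline
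\end{tabular}
\caption{The pieces of a planar Cayley graph of connectivity 2.}\label{tab}
\end{table}

The presentations in \cite{cay2con} have at most two relators besides squares of generators. We find the exact bound in every degree.

\begin{theorem}\label{Trel}
Every planar Cayley graph of degree $d\geq3$ has a presentation with at most $2d-3$ relators other than squares of generators, and at most $2d-4$ if it is not 3-connected. Both bounds are attained for every $d$, the second by a graph of connectivity 2.
\end{theorem}

An embedding of a Cayley graph is \emph{consistent} if every group element maps facial walks to facial walks. Every planar cubic Cayley graph of connectivity 2 has such an embedding \cite{cay2con}, while \cite{DSS98} contains a graph of degree 5 that has none. We show that every obstruction is caused by a single involution. Theorem~\ref{Tcons2} says how to recognise it from the pieces.

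\begin{theorem}\label{Tcons}
A planar Cayley graph of connectivity 2 and degree at least 3 has a consistent embedding if and only if each involution of its group maps facial walks to facial walks in some embedding. This fails for some such graph of degree $d$ for every $d\ge4$.
\end{theorem}

Finally, in the cubic case there is no need to assume that the graph is a Cayley graph.

\begin{corollary}\label{Cvt}
Every cubic vertex-transitive graph of connectivity 2 is a Cayley graph. This fails in degree 4.
\end{corollary}

\section{Definitions}\label{sDef}

\subsection{Cayley graphs, covers and presentations}

Let $S$ be a finite symmetric generating set of a group $\Gamma$ with $1\notin S$. The Cayley graph $Cay(\Gamma,S)$ is the simple graph on $\Gamma$ in which $g$ is joined to $gs$ for $s\in S$; its degree is $|S|$. (So the degenerate family of \cite{cay2con}, which has parallel edges, does not appear.) An isomorphism of Cayley graphs is a group isomorphism that matches the generating sets. A presentation of $Cay(\Gamma,S)$ is a presentation of $\Gamma$ with one generator for each set $\{s,s^{-1}\}\subseteq S$.

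A \emph{base graph} consists of finitely many corners, finitely many darts, each starting at a corner, and an involution $\iota$ of the darts. We think of $\iota e$ as $e$ traversed backwards, and call $e$ a \emph{semi-edge} if $\iota e=e$. A walk is a sequence of darts in which the successor of $e$ starts at the same corner as $\iota e$.

A \emph{regular cover}, or just \emph{cover}, of a connected base graph $K$ is a connected loopless multigraph $H$ whose directed edges are labelled with darts of $K$ so that:
\begin{itemize}
\item reversing an edge applies $\iota$ to its label;
\item the edges leaving a vertex $v$ are labelled bijectively by the darts at one corner, the \emph{type} of $v$;
\item the group $\Lambda(H)$ of label-preserving automorphisms is transitive on the vertices of each type.
\end{itemize}
The group $\Lambda(H)$ acts freely on the vertices, with quotient $K$. A Cayley graph is a cover of a base graph with one corner. A set $R$ of closed walks of $K$ \emph{presents} $H$ if all their lifts are closed, and attaching a disc along each lift makes $H$ simply connected. An isomorphism of schemes is an isomorphism of their trees that commutes with $\iota$ and matches the labelled pieces.

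\subsection{Graph-theoretical concepts}

A \emph{bond} consists of two vertices joined by finitely many, but at least three, edges. A \emph{polygon} is a cycle of length at least 3.

A \emph{tree of pieces} is a tree $T$ with a piece at each node, a piece being a bond, a polygon, or a simple locally finite 3-connected graph. Each edge of $T$, called a \emph{link}, identifies an edge of one of its two pieces with an edge of the other, together with their ends. No edge of a piece is used by two links. The edges used are \emph{virtual}, and the others are \emph{real}. Performing the identifications yields a multigraph $G^+$, in which every piece embeds, and deleting the virtual edges from $G^+$ yields a graph $G$.

We regard a link $\ell$ also as an edge of $G^+$. The two components of $T-\ell$ define two subgraphs of $G$, the \emph{sides} of $\ell$, which meet precisely in the ends of $\ell$. We call $T$ a \emph{Tutte tree} of $G$ if
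\begin{enumerate}[(T1)]
\item no two bonds and no two polygons are adjacent in $T$, and
\item each side of each link contains a path between the ends of that link.
\end{enumerate}

\begin{theorem}[Tutte \cite{Tut}; Droms, Servatius and Servatius \cite{DSS95}]\label{Ttutte}
Every locally finite 2-connected graph has a unique Tutte tree. In particular, its automorphisms act on this tree.
\end{theorem}

The \emph{local tree} $Y_v$ of a vertex $v$ is the subtree of $T$ formed by the pieces containing $v$, with a leaf attached to the appropriate piece for each edge of $G$ at $v$. In a Tutte tree, (T2) implies that every edge of $Y_v$ lies on a path between two of these leaves. So if $G$ is locally finite, $Y_v$ is a finite tree with $\deg v$ leaves.

\begin{lemma}\label{Lreach}
Let $L$ be a non-empty set of links of a Tutte tree. Then the ends of some $\ell\in L$ are joined, in one of the two pieces of $\ell$, by a path that uses no link in $L$.
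\end{lemma}
\begin{proof}
Choose $\ell\in L$ and a path $P$ of $G$ between its ends with $P$ shortest. Subject to this, let $\ell$ be closest in $T$ to the piece containing the first edge of $P$. The path $P$ lies in one side of $\ell$; let $H$ be the piece of $\ell$ on that side. The vertices of $H$ cut $P$ into subpaths. Each is either a real edge of $H$, or joins the ends of another link $\ell'$ of $H$ through the far side of $\ell'$. In the second case the subpath is shorter than $P$, or it equals $P$ and $\ell'$ is closer to its first edge, so $\ell'\notin L$. Replacing these subpaths by their links gives the required path in $H$.
\end{proof}

\subsection{Embeddings into the plane}

We describe embeddings by \emph{rotation systems}. A rotation system $\rho$ assigns to each vertex a cyclic order of its edges, and thickens the graph to an oriented surface with boundary. It comes from an embedding in the sphere if and only if this surface has genus 0, and then we call it \emph{planar}. Write $\rho^{-1}$ for the reverse of $\rho$. An automorphism $g$ \emph{respects $\rho$ with sign $\varepsilon=\pm1$} if $g\rho=\rho^{\varepsilon}$. It maps facial walks to facial walks exactly when it respects $\rho$ with some sign. An embedding of a cover $H$ is \emph{consistent} if all elements of $\Lambda(H)$ respect it.

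\begin{theorem}[Whitney \cite{Whi}; Imrich \cite{Imr}]\label{Twhit}
A locally finite 3-connected planar graph has exactly two planar rotation systems, each the reverse of the other.
\end{theorem}

A \emph{pattern} on a connected base graph $K$ consists of the following.
\begin{itemize}
\item For each corner, an oriented disc with disjoint boundary intervals $I_e$, one for each dart $e$ at that corner.
\item Signs $\tau(e)=\tau(\iota e)=\pm1$.
\item Finitely many disjoint chords in the discs, each joining two different intervals, such that $I_e$ and $I_{\iota e}$ contain equally many ends of chords.
\end{itemize}
Match the ends in $I_e$ with those in $I_{\iota e}$, in the opposite order if $\tau(e)=1$ and in the same order if $\tau(e)=-1$. Now follow a chord to its end in some $I_e$, write down $e$, continue from the matched end in $I_{\iota e}$, and so on until the initial directed chord recurs. This partitions the chords into \emph{strands}, and each strand spells a closed walk $W_i$ of $K$. The pattern \emph{presents} a cover $H$ if $\{W_1^{n_1},\dots,W_k^{n_k}\}$ does, for some integers $n_i\geq1$ with $\tau(W_i)^{n_i}=1$. Here $\tau(W)$ is the product of the signs along $W$.

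\section{Graphs of arbitrary degree}

\subsection{From a scheme to a graph}

A \emph{realisation} of a scheme $\fS$ is a tree of labelled copies of its pieces in which the virtual edges are those with virtual labels, and each link identifies a directed edge labelled $e$ with one labelled $\bar e$. The reversed edges then also have opposite labels, because $\iota\bar e=\overline{\iota e}$. So we can construct a realisation by starting with one piece and attaching a new piece to each unused virtual edge, indefinitely.

Given two directed edges with the same label in two copies of a piece, exactly one label-preserving isomorphism of the copies maps the first to the second. Applying this link by link, we obtain:
\claim{ext}{A label-preserving isomorphism between pieces of two realisations of $\fS$ extends uniquely to an isomorphism of the realisations.}

\begin{theorem}\label{Treal}
Let $T$ be a realisation of a scheme $\fS$ of degree $d$, and let $G$ be its graph. Then $G\cong G(\fS)$, the graph $G$ has degree $d$ and connectivity 2, and $T$ is its Tutte tree.
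\end{theorem}
\begin{proof}
Let $v$ be a vertex. Send each piece containing $v$ to the type of $v$ in that piece, and each real edge at $v$ to the leaf given by its label. This map $Y_v\to Y$ is a covering of trees, hence an isomorphism. Thus $v$ has each type in exactly one piece, and the edges of $G^+$ at $v$ correspond bijectively to $E(Y)$. By \eqref{ext}, the group $\Gamma$ of label-preserving automorphisms of $T$ acts freely and transitively on the vertices. So $G^+$ is a Cayley multigraph of $\Gamma$ with generators $E(Y)$.

Attach discs to $G^+$ along the lifts of the walks in all the $R_K$. The resulting complex is a tree-like union of simply connected complexes glued along edges, so it is simply connected. Hence \eqref{pres} is a presentation of $\Gamma$. By (S2) and induction, the ends of every link are joined by a path in $G$. Therefore $G$ is connected, and it is the Cayley graph of $\Gamma$ with respect to the real darts.

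Next we check that $G$ is simple. If two real edges were parallel, every piece on the path of $T$ between them would contain two parallel edges, and would be a bond. So two bonds would be adjacent, or one bond would have two real edges, contrary to (S1). Thus $G$ is simple of degree $d$.

Condition (T1) follows from (S1). To prove (T2), suppose that a side $B$ of a link $\ell=xy$ contains no $x$--$y$ path, and let $X$ be the component of $B$ containing $x$. The piece of $\ell$ on this side contains an $x$--$y$ path avoiding $\ell$. Some edge of this path has exactly one end in $X$. That edge cannot be real, so it is a link $\ell_1$. Repeating the argument in the piece beyond $\ell_1$, and so on, we find infinitely many links $\ell_1,\ell_2,\dots$ on this side, each with exactly one end in $X$.

There are finitely many orbits of links, so the ends of each link are joined by a path of $G$ of bounded length. For $\ell_i$ this path cannot stay in $B$, so it meets $\{x,y\}$. Thus all the $\ell_i$ lie within bounded distance of $\{x,y\}$. This is impossible, since $G^+$ is locally finite, and (T2) follows.

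For any vertex $v$ the multigraph $G^+-v$ is connected, since each piece stays connected and adjacent pieces still share a vertex. A link not incident with $v$ has a side avoiding $v$, and by (T2) it can be replaced by a path in that side. So $G-v$ is connected. Finally, (S1) implies that each side of a link contains a piece that is not a bond, and hence a vertex other than the ends of the link. These ends therefore separate $G$.
\end{proof}

\subsection{From a graph to a scheme}

\begin{theorem}\label{Tscheme}
The Tutte tree of a Cayley graph $G=Cay(\Gamma,S)$ of degree $d\geq3$ and connectivity 2 has a canonical $\Gamma$-invariant labelling that makes it a realisation of a scheme of degree $d$.
\end{theorem}
\begin{proof}
The Tutte tree $T$ has a link, because $G$ is neither 3-connected nor a cycle. Let $Y$ be the local tree of the identity. It has $d$ leaves, and by transitivity it has at least two corners. Its darts are the directed edges of pieces that start at the identity.

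Label a directed edge $f$ of a piece, starting at $g\in\Gamma$, with the dart $g^{-1}f$. Two directed edges get the same label if and only if they lie in the same orbit. Reversal of edges therefore induces an involution $\iota$ of the darts. Reversal commutes with passing to the other piece of a link, so $\iota\bar e=\overline{\iota e}$.

The type of a vertex $g$ in a piece $H$ is the corner $g^{-1}H$. If $g$ has the same type in $H$ as $h$ has in $H'$, then $hg^{-1}$ maps $H$ to $H'$ and $g$ to $h$, preserving labels. Hence each piece is a cover of a component of $Q$, and all pieces over the same component are isomorphic.

Condition (S1) follows from (T1) and the simplicity of $G$. If (S2) failed, the links whose labels are never added would contradict Lemma~\ref{Lreach}.
\end{proof}

\section{Planar graphs}

\subsection{Embeddings}

\begin{lemma}\label{Lemb}
Let $G$ be a simple locally finite 2-connected graph. Planar rotation systems on all its pieces determine a planar rotation system on $G$. A planar rotation system on $G$ determines one on each piece. Both constructions commute with automorphisms and with reversal.
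\end{lemma}
\begin{proof}
Rotation systems on the pieces make each local tree $Y_v$ a plane tree. The cyclic order of its leaves is a cyclic order of the edges of $G$ at $v$. At each link this amounts to drawing one piece in a thin neighbourhood of the virtual edge of the other, which preserves planarity. Every finite subgraph of $G$ involves only finitely many pieces, so the result is planar.

Conversely, let $\rho$ be a planar rotation system on $G$, and let $\ell=xy$ be a link. We claim that the edges at $x$ in the two sides of $\ell$ form two intervals of $\rho$.

By (T1), one piece $H$ of $\ell$ is not a bond. Let $B$ be the side of $\ell$ containing $H$, and let $B'$ be the other side. The graph $H-\{x,y\}$ is connected, and no other piece on this side contains both $x$ and $y$. So after deleting $x$ and $y$, all pieces on this side are connected and adjacent ones still meet. A link among them that avoids $x$ and $y$ can be replaced by a path in its far side, which also avoids $x$ and $y$. Thus $B-\{x,y\}$ is connected.

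Since $B$ has no edge $xy$, any two edges of $B$ at $x$ lie on a cycle in $B-y$. Since $G-x$ is connected, so is $B'-x$, and any two edges of $B'$ at $x$ lie on a cycle in $B'$. These two cycles share only $x$, so they cannot cross there. This proves the claim.

At a vertex of a piece, the edges of $G$ therefore fall into intervals indexed by the edges of the piece. This defines a rotation system on the piece. It is planar because it is the rotation system of a subdivision of the piece in $G$, which (T2) provides.
\end{proof}

In particular, $G$ is planar if and only if its 3-connected pieces are. Now let $G=Cay(\Gamma,S)$ be planar, of degree at least 3 and connectivity 2. Let $z\in\Gamma$ be an involution stabilising a piece $H$. We say that
\begin{itemize}
\item $z$ is \emph{even} on $H$ if $H$ is 3-connected and $z$ preserves its planar rotation systems, or if $H$ is a bond and $z$ stabilises some but not all of its edges;
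\item $z$ is \emph{odd} on $H$ if $H$ is 3-connected and $z$ reverses its planar rotation systems, or if $H$ is a bond and $z$ stabilises at least three of its edges.
\end{itemize}

A planar rotation system on a bond is a cyclic order of its edges at one vertex, with the reverse order at the other. As $z$ exchanges the two vertices, it has sign $+1$ if it reflects this order, and sign $-1$ if it rotates it, possibly trivially. An involutory permutation is a reflection of some cyclic order if and only if it has at most two fixed points. It is a rotation of some cyclic order if and only if it fixes all points or none. Together with Theorem~\ref{Twhit}, this shows:
\claim{sign}{$z$ respects some planar rotation system of $H$ with sign $+1$ if and only if it is not odd on $H$, and with sign $-1$ if and only if it is not even on $H$.}

\begin{theorem}\label{Tcons2}
For $G$ as above, the following are equivalent.
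\begin{enumerate}[(a)]
\item $G$ has a consistent embedding.
\item Each involution of $\Gamma$ respects some planar rotation system of $G$.
\item No involution is both even on some piece and odd on some (possibly the same) piece.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{Lemb} and \eqref{sign}.

Assume (c). For an involution $z$, put $\varepsilon(z)=-1$ if $z$ is odd on some piece, and $\varepsilon(z)=1$ otherwise. This function is invariant under conjugation. For each piece $H$ we define a homomorphism $\omega_H\colon\Gamma_H\to\{\pm1\}$ on its stabiliser, which agrees with $\varepsilon$ on all elements that invert an edge of $H$.

If $H$ is 3-connected, let $\omega_H(g)$ be the sign with which $g$ respects its planar rotation systems. By (c), this agrees with $\varepsilon$ on involutions. If $H$ is a bond, then $|\Gamma_H|\le2$ and we use $\varepsilon$. If $H$ is a polygon on which $\Gamma_H$ acts by rotations, let $\omega_H$ be trivial. For any other polygon, $\Gamma_H$ is a dihedral group generated by two reflections $z,z'$, possibly equal, and these are conjugate if $zz'$ has odd order. So the values of $\varepsilon$ on the reflections extend to a unique homomorphism $\omega_H$.

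The stabiliser of a link acts freely on its two ends, so it has order at most 2, and $\varepsilon$ defines a homomorphism on it too. Now $\Gamma$ acts without inversions on the barycentric subdivision of the Tutte tree. We have defined a conjugation-invariant family of homomorphisms on the vertex stabilisers, and they agree on the edge stabilisers. By the structure theorem for groups acting on trees \cite[I.5.4]{Ser}, they extend to a homomorphism $\omega\colon\Gamma\to\{\pm1\}$.

For one piece $H$ in each orbit, choose a planar rotation system $\rho_H$ that each $g\in\Gamma_H$ respects with sign $\omega(g)$. This is possible for 3-connected pieces by definition, for bonds by \eqref{sign} and (c), and for polygons because their rotation system equals its reverse. Then $\rho_{gH}:=(g\rho_H)^{\omega(g)}$ is well defined. Lemma~\ref{Lemb} combines these into a planar rotation system $\rho$ of $G$ with $g\rho=\rho^{\omega(g)}$ for all $g\in\Gamma$.
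\end{proof}

\subsection{Planar pieces}

The next lemma is a version of Maskit's planarity theorem \cite{Mas,Bow}, and the exchange argument in its proof is classical. Dunwoody \cite{Dun} proved a version for orientation-preserving actions on planar graphs, and non-crossing relators are the basis of \cite{GH1}. We include a proof because we need reflections and the exact number of strands. For a base graph $K$ put
\[
x(K)=\sum_{c}(\deg c-2),
\]
where the sum is over the corners.

\begin{lemma}\label{Lpat}
A cover $H$ of $K$ has a consistent embedding if and only if it is presented by a pattern. If so, and $x=x(K)\ge0$, the pattern can be chosen with at most $2x+1$ strands. If $x<0$, then $H$ is a finite tree and $x\,|\Lambda(H)|=-2$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(H)$. Suppose first that a pattern presents $H$. For each vertex take a copy of the disc of its type. For each edge, with labels $e$ and $\iota e$, glue the corresponding intervals $I_e$ and $I_{\iota e}$ in the direction prescribed by $\tau(e)$. We obtain a surface $\Sigma$ that thickens $H$ and on which $\Lambda$ acts.

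The lifts of the $W_i^{n_i}$ normally generate $\pi_1(\Sigma)$. As $\tau(W_i)^{n_i}=1$, the surface is orientable. The chords join up to form disjoint simple closed curves, and these generate $H_1(\Sigma)$. So the intersection form of $\Sigma$ vanishes, and $\Sigma$ has genus 0. This is a consistent embedding.

Conversely, let $\Sigma$ be the surface of a consistent embedding, made of one disc for each vertex, with $\Lambda$ acting on it. Orienting one disc of each type and transporting the orientations by $\Lambda$ defines the discs and signs of a pattern. It suffices to find a $\Lambda$-invariant family $\cC$ of disjoint simple closed curves that normally generates $\pi_1(\Sigma)$, crosses the discs in chords, and has at most $2x+1$ orbits. Each orbit then projects to a strand $W$. Its curves follow some power $W^n$, and $\tau(W)^n=1$ because $\Sigma$ is orientable.

If $H\ne K_2$ has vertices of degree 1, delete all vertices of one such type. This changes neither $x$ nor $\pi_1(H)$. If repeating this leaves a single vertex or $K_2$, then $H$ is a finite tree, $x|\Lambda|=\sum_v(\deg v-2)=-2$, and no curves are needed. Otherwise we reach minimum degree at least 2, so $x\geq0$. If $x=0$, what remains is a cycle or a double ray, and one curve or none will do. If $x>0$, suppress the vertices of degree 2; chords can later be continued straight through their discs. We may thus assume that all degrees are at least 3.

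Give the disc of each vertex of degree $k$ the shape of a right-angled hyperbolic $2k$-gon whose glued sides have length 1. Then $\Sigma$ is a hyperbolic surface with geodesic boundary, $\Lambda$ acts on it cocompactly by isometries, and the quotient has area $\pi x$. A closed geodesic crosses the discs in chords, after being pushed inwards if it is a boundary component. We claim:
\claim{count}{A $\Lambda$-invariant family of disjoint simple closed geodesics of $\Sigma$ has at most $2x+1$ orbits.}

We may assume that the family has finitely many orbits. Cut $\Sigma$ along those of its curves that are not boundary components, and call the resulting surfaces \emph{parts}. Let $O_1,\dots,O_p$ be the quotient orbifolds of the parts, one for each orbit. By the Gauss--Bonnet theorem $O_j$ has area $\pi x_j$, where $x_j=-2\chi(O_j)$. Hence $x_j>0$ and $\sum x_j=x$.

A non-trivial element of $\Lambda$ with a fixed point inverts an edge of $H$. It acts there as the half-turn about the midpoint of the glued side, or as the reflection in that side. So the singular set of $O_j$ consists of some number $c$ of cone points of order 2, and some number $m$ of disjoint mirror arcs ending on the boundary. If the underlying surface $F$ of $O_j$ has $\beta\geq1$ boundary circles, then
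\[
x_j=c+m-2\chi(F)\ge m+2\beta-4 .
\]
In particular $x_j$ is an integer, so $p\le x$.

Let $b_j$ be the number of orbits of boundary components of the corresponding part. It equals $m$ plus the number of boundary circles of $F$ that contain no mirror. Thus $b_j=\beta$ if $m=0$, and $b_j\le m+\beta-1$ otherwise. In both cases $b_j\le x_j+2$.

Each orbit of our curves contributes at least 1 to $\sum b_j$. Since $\Sigma$ is connected, at least $p-1$ orbits lie between inequivalent parts and contribute 2. So the number of orbits is at most
\[
\sum b_j-(p-1)\le x+p+1\le 2x+1,
\]
which proves \eqref{count}.

Now let $\cC$ be a maximal family as in \eqref{count}. It contains every closed boundary component of $\Sigma$. Let $N$ be the normal subgroup of $\pi_1(\Sigma)$ that it generates, and suppose that $N\neq\pi_1(\Sigma)$. Every simple closed curve in the interior of $\Sigma$ separates it, so the parts are arranged in a tree. By van Kampen's theorem, some part contains a closed curve that is not in $N$.

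Every essential closed curve in a part is freely homotopic, within that part, to a closed geodesic. By cocompactness, closed geodesics have only finitely many lengths below any bound. So among the closed curves that lie in a part and not in $N$ there is a shortest one, $\alpha$, and it is a geodesic. It is simple, for otherwise it would be a product of two shorter loops in the same part. It is not a boundary component of its part, so it is disjoint from the curves of $\cC$.

Suppose that $\alpha$ meets a translate $\alpha'\neq\alpha$. The two lie in the same part and cross transversally. As $\alpha$ separates $\Sigma$, they cross at least twice. Two crossing points divide them into four arcs, and by symmetry we may assume that a shortest of these lies on $\alpha$. With each of the two arcs of $\alpha'$, this arc forms a closed curve that is no longer than $\alpha'$ and is not a geodesic. Both these curves lie in $N$ by the choice of $\alpha$. Hence so does $\alpha'$, a contradiction.

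The orbit of $\alpha$ could therefore be added to $\cC$, contrary to maximality. Thus $N=\pi_1(\Sigma)$.
\end{proof}

\subsection{The number of relators}

\begin{proof}[Proof of Theorem~\ref{Trel}]
Let $G$ be a planar Cayley graph of degree $d\geq3$. If $G$ is 3-connected, then its embedding is consistent by Theorem~\ref{Twhit}, and Lemma~\ref{Lpat} with $x=d-2$ gives $2d-3$ relators.

\medskip
\textbf{Case I: connectivity 2.}
Let $\fS$ be the scheme of $G$, and let $n$ be its number of corners. The virtual darts fall into \emph{classes} $\{e,\iota e,\bar e,\iota\bar e\}$. A class has four elements unless $\iota e=e$ or $\iota e=\bar e$. Let $s$ be the number of classes with $\iota e=\bar e$.

Enumerate the classes in the order in which (S2) adds them. Let $e_i$ be the dart of the $i$th class for which (S2) provides a path. Delete all the darts $e_i$ and $\iota e_i$ from $Q$, and the edges with these labels from the pieces. Write $K^-$ and $H_K^-$ for what remains of $K$ and $H_K$.

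By induction on $i$, the ends of an edge labelled $e_i$ are joined in $H_K^-$ by a path whose label $w_i$ involves only real darts and darts of earlier classes. In particular $H_K^-$ is connected, so it is a cover of $K^-$. Let $x_K=x(K^-)$, and let $n_K$ be the number of corners of $K$.

The cover $H_K^-$ is presented by a set $R_K^-$ of at most $\max(0,2x_K+1)$ walks. If $H_K$ is not a bond, it has a consistent embedding, and we apply Lemma~\ref{Lpat}. If it is a bond with $k$ remaining edges, then $k-1$ walks suffice, which is within the bound. Adding the walks $w_i\,\iota(e_i)$ for the darts $e_i$ of $K$ to $R_K^-$ gives a set presenting $H_K$. So by \eqref{pres} the group of $G$ is
\[
\left< E(Y) \mid e\,\iota(e),\ \ R_K^-,\ \ e_i=w_i\right>.
\]
We eliminate the virtual generators, last class first, using $e_i=w_i$ and, for classes of size four, $e_i\,\iota(e_i)$. Apart from the sets $R_K^-$ and the relators $e\,\iota(e)$ with $e$ real, this leaves one relator $e_i^2=w_i^2$ for each class of size two.

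Most of the relators $e_i^2$ with $\iota e_i=e_i$ are redundant. Form a digraph $Z$ on the components of $Q$, with an arrow from the component of $e_i$ to that of $\bar e_i$ for each such $i$. If $e_i$ lies in $K$, then $w_iw_i$ lifts to closed walks of $H_K^-$. So $e_i^2$ follows from $e_i=w_i$, from $R_K^-$, and from the relators $f\,\iota(f)$ with $f$ in $K^-$. The virtual semi-edges of $K^-$ correspond to the arrows ending at $K$. A spanning forest of $Z$ has no directed cycle, so the relators of its arrows can be derived one after another from the remaining relators. We omit them.

The arrows of $Z$ form a subforest of $Y$, and $Z$ arises from it by identifying the corners of each component of $Q$. Hence at most $\sum(n_K-1)$ arrows lie outside the spanning forest. Here the sum is over the components containing a semi-edge, and these have $\Lambda(H_K)\ne1$.

Put $c_K=|R_K^-|+n_K-1$ if $\Lambda(H_K)\neq1$, and $c_K=|R_K^-|$ otherwise. We have obtained a presentation of $G$ in which the number $r$ of relators other than squares of generators satisfies $r\le s+\sum_K c_K$.

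The tree $Y$ has $n-1$ edges between corners. We deleted one dart for each of them, and $s$ further darts. So the number of remaining darts is
\[
\sum_K(x_K+2n_K)=d+n-1-s.
\]
With $\sigma_K=2x_K+2n_K-c_K$, this gives
\begin{equation}\label{rbound}
r\le 2d-2-s-\sum_K\sigma_K .
\end{equation}
By Lemma~\ref{Lpat} there are three possibilities for each $K$.
\begin{enumerate}[(a)]
\item $x_K\ge0$. Then $\sigma_K\ge n_K$.
\item $x_K=-1$. Then $H_K$ has $2n_K$ vertices, and $c_K=\sigma_K=n_K-1$.
\item $x_K=-2$. Then $H_K$ has $n_K$ vertices, $c_K=0$ and $\sigma_K=2n_K-4$.
\end{enumerate}
Thus $\sigma_K\ge0$ always, and $\sigma_K\ge1$ unless $H_K$ has only two vertices.

Suppose that $r>2d-4$. By (S1), at least two corners are not bond corners. So \eqref{rbound} forces $s=0$, and all these corners lie in one component $K$, with $\sigma_K=1$ and $n_K\geq2$. This is possible only in (b), with $c_K=1$. Every other component has $\sigma=0$, and therefore $c=0$. Hence $r\le1\le2d-4$, a contradiction.

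\medskip
\textbf{Case II: connectivity 1.}
Regard each bridge as a piece, and take the Tutte trees of all other blocks. The labelling in the proof of Theorem~\ref{Tscheme} yields the same data as before, except that $Y$ is now a forest. It has $k\ge2$ components, one for each block containing the identity.

Lemma~\ref{Lreach}, applied within blocks, gives (S2). The presentation \eqref{pres} remains valid, since $G^+$ with its discs is a tree-like union of simply connected complexes glued along edges and vertices. The argument of Case I now applies with $n-k$ edges between corners instead of $n-1$. It gives $r\le 2d-2k-s-\sum\sigma_K\le 2d-4$.

\medskip
\textbf{Sharpness.}
Let $\Delta$ be an outerplanar graph on a set $S$ of size $d$, and consider the right-angled Coxeter group
\[
\Gamma=\left< S\mid s^2\ (s\in S),\ (st)^2\ (st\in E(\Delta))\right>.
\]
Its Cayley graph is presented by the pattern with $\tau\equiv-1$ that has one chord for each edge of $\Delta$. So it is planar by Lemma~\ref{Lpat}.

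Let $F=\left<S\mid s^2\ (s\in S)\right>$. The central subgroup $[F,F]/[F,[F,F]]$ of $F/[F,[F,F]]$ is a vector space over $\Z_2$ spanned by the commutators of pairs of generators. They are independent, as one sees by mapping $F$ onto dihedral groups of order 8. The kernel of $F\to\Gamma$ lies in $[F,F]$, and its image in this space has dimension $|E(\Delta)|$. Hence every presentation of $Cay(\Gamma,S)$ has at least $|E(\Delta)|$ relators besides the squares.

A triangulated $d$-gon has $2d-3$ edges. For the second bound, let $\Delta$ be a triangulated $(d-1)$-gon, or a single edge if $d=3$, with a pendant edge $bc$ attached at $b$. It has $2d-4$ edges. The Cayley graph is 2-connected, because its 4-cycles through a vertex connect all neighbours of that vertex. The pair $\{1,b\}$ separates it, because $\Gamma$ is the amalgam of $\left<S\setminus\{c\}\right>$ and $\left<b,c\right>$ over $\left<b\right>$.
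\end{proof}

\section{Cubic graphs}

\begin{proof}[Proof of Corollary~\ref{Cvt}]
Let $G$ be cubic and vertex-transitive, of connectivity 2. By (T1), each local tree is a $K_{1,3}$ whose edges are subdivided at most once, by polygons. So the edges of every polygon are alternately real and virtual, and at least two are virtual. Apply Lemma~\ref{Lreach} to the set of all links. It yields a piece $H$ containing a path $P$ of real edges between the ends of one of its virtual edges. This piece is not a polygon, so it is the centre of the local trees of its vertices.

\textbf{Case I: $H$ is a bond.}
Then $H$ has one real and two virtual edges. By transitivity the same holds for every bond, and the lengths $2n$ and $2m$ of the two adjacent polygons are the same for all bonds. This determines the Tutte tree. Thus $G$ is the graph $Cay\left<b,c,t\mid b^2,c^2,t^2,(bc)^n,(bt)^m\right>$.

\textbf{Case II: $H$ is 3-connected.}
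Each vertex lies in just one such piece, so the stabiliser $A$ of $H$ in $\mathrm{Aut}(G)$ is transitive on $V(H)$. As $P$ has at least two edges, each vertex of $H$ has two real edges and one virtual edge in $H$. So $A$ is transitive on the virtual edges, and the ends of each of them are joined by a translate of $P$. The real edges of $H$ therefore form a spanning cycle or double ray.

The elements of $A$ that preserve its direction act freely, with one or two orbits. If there is one orbit, let $\Lambda$ be the group they form. If there are two, then every other element of $A$ exchanges the orbits, and we let $\Lambda=A$, viewed as a group of automorphisms of $H$. In either case $\Lambda$ acts freely and transitively on $V(H)$.

So $H$ is a Cayley graph of a cyclic or dihedral group $\Lambda$, and its virtual edges correspond to an involution $z$. All polygons have the same length $2m$. Thus $G$ is the graph of a scheme with two corners and with group $\left<\Lambda,t\mid t^2,(zt)^m\right>$.

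\medskip
For degree 4, place a copy of the Petersen graph at each node of the 5-regular tree. For each edge of the tree, join a spoke of one copy to a spoke of the other by two disjoint edges, using every spoke once. The result has degree 4 and connectivity 2. It is vertex-transitive, because the automorphisms of the Petersen graph that preserve the set of spokes act transitively, and they extend along the tree.

The copies are the 3-connected pieces of this graph, and they partition its vertices. A group acting freely and transitively on the whole graph would therefore contain one acting in this way on a copy. But the Petersen graph is not a Cayley graph.
\end{proof}

The same analysis lists the schemes of degree 3. In Case I, the involution $\iota$ may fix or exchange the two virtual darts of the bond corner, and it may fix or exchange the real darts of the two polygon corners. The four choices give the relators
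\[
(bc)^n,\ (bt)^m;\qquad (aba^{-1}b)^n;\qquad (bcbt)^n;\qquad (ab)^n,
\]
where $b,c,t$ are involutions. These are the four families of \cite{cay2con} in which the ends of an edge separate the graph. Case II gives the remaining families of \cite{cay2con} and \cite{MS}.

\section{Summary and final remarks}\label{sFin}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Part (ii) is Theorem~\ref{Treal}.

For (i), let $G=Cay(\Gamma,S)$ be given. By Theorem~\ref{Tscheme}, its Tutte tree is a realisation of a scheme $\fS$, and $\Gamma$ acts on it preserving labels. As $\Gamma$ is transitive on the vertices, it is the whole group of label-preserving automorphisms. So $G\cong G(\fS)$ by Theorem~\ref{Treal}.

If also $G\cong G(\fS')$, then a realisation of $\fS'$ is a Tutte tree of $G$ with a $\Gamma$-invariant labelling. By Theorem~\ref{Ttutte} it is the same tree. In both schemes the darts correspond to the orbits of directed edges of pieces, and this correspondence is an isomorphism $\fS'\cong\fS$.

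Part (iii) follows from Lemma~\ref{Lemb}, Theorem~\ref{Twhit} and Lemma~\ref{Lpat}. The patterns embed the 3-connected pieces, and Lemma~\ref{Lemb} assembles these embeddings into one of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcons}]
The equivalence is Theorem~\ref{Tcons2}. For $d\geq4$ consider
\[
Cay\left<a,b,c_1,\dots,c_{d-3}\mid b^2,\ a^2b,\ c_i^2,\ (bc_i)^2\ \ (1\le i\le d-3)\right>.
\]
Its scheme has a bond corner with real dart $b$. This corner is adjacent to $d-3$ polygon corners with real darts $c_i$, and to a corner with real darts $a^{\pm1}$ whose piece is $K_4=Cay(\Z_4,\{a^{\pm1},a^2\})$. All virtual darts are semi-edges. So the graph is planar, of degree $d$ and connectivity 2.

The involution $b=a^2$ stabilises every edge of the bond containing the identity, so it is odd there. It acts on the adjacent $K_4$ as a half-turn of the tetrahedron, so it is even there. By Theorem~\ref{Tcons2} there is no consistent embedding.
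\end{proof}

The 3-connected pieces cannot be avoided in Theorem~\ref{Tmain}. Let $H$ be any 3-connected Cayley graph of degree $d$, and let $s$ be one of its generators. Make the $s$-edges virtual, and attach to each a bond with one real edge and one adjacent polygon. This gives a scheme of degree $d+1$ or $d+2$, according as $s$ is an involution or not, and its graph is planar if $H$ is. So a list of the graphs of connectivity 2 in all degrees contains a list of the 3-connected ones.

In the planar case, patterns and exponents describe all these pieces by finite data. However, we have not turned 3-connectedness or (S2) into inequalities between the parameters, as the cubic tables of \cite{cay2con,cayley3} do. For $d\geq4$ they remain conditions on the pieces.

Theorem~\ref{Trel} is related to a question of Georgakopoulos \cite{cayley3}, who asked whether the number of relators in a planar presentation can be bounded in terms of the degree. We have found the optimal bound for arbitrary presentations. We do not claim that the presentations obtained for graphs of connectivity less than 3 are planar in the technical sense of \cite{cayley3,GH2}.

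\end{document}
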